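\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The densities of finitely dependent hard-core processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a stationary $2$-dependent hard-core process on $\ZZ$ of density greater than $\frac13$, answering a question of Holroyd and Liggett in the negative.
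More generally, for every even $k$ and every large odd $k$, we find a $k$-dependent hard-core process that is denser than all hard-core $(k+1)$-block factors.
The proof encodes a process by a $\cd$-series and makes the coefficients of this series non-negative by an operation that resembles the unzipping of posets.
\end{abstract}

\maketitle

\section{Introduction}

The density is the most basic invariant of a random independent set.
For a stationary $1$-dependent hard-core process on $\ZZ$ the largest possible density is $\frac14$ \cite{HL,Shearer}, and this is why $\ZZ$ has no $1$-dependent $3$-coloring.
For longer ranges of dependence the optimum is unknown.
Among the open problems of \cite{HL}, Holroyd and Liggett ask what it is, and whether it equals $\frac13$ when the range is $2$.
In this paper we show that it does not.

Let us fix the terminology.
A \emph{process} is a stationary random sequence $X=(X_i)_{i\in\ZZ}$ with values in $\{0,1\}$, and its \emph{density} is $\PP(X_0=1)$.
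It is \emph{hard-core} if $\PP(X_0=X_1=1)=0$, and \emph{$k$-dependent} if $(X_i)_{i<0}$ is independent of $(X_i)_{i\ge k}$.
We write $p_k$ for the supremum of the densities of $k$-dependent hard-core processes.
A \emph{$(k+1)$-block factor} is a process of the form $X_i=f(\xi_i,\dots,\xi_{i+k})$, where $f$ is measurable and the $\xi_i$ are independent and uniform on $[0,1]$.
Such a process is $k$-dependent.

The standard example for $k=2$ is the \emph{local maxima process}, in which $X_i=1$ if and only if $\xi_{i-1}<\xi_i>\xi_{i+1}$.
It has density $\frac13$, and it is the law of each color class in the $2$-dependent $3$-coloring of \cite{HL}.
More generally, hard-core $(k+1)$-block factors attain the density $\frac12-\frac1{2k+2}$, and for even $k$ they cannot exceed it.
These bounds go back to the work of Trotter and Winkler on shift graphs \cite{TW}; see Proposition \ref{prop:block}.
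We know of no earlier $k$-dependent hard-core process that beats all $(k+1)$-block factors.
Our main result provides one.

\begin{theorem}\label{thm:main}
There is a constant $\varepsilon>0$ such that, for every $k\ge2$,
$$p_k\ \ge\ \frac12-\frac{1-\varepsilon}{2k+2}.$$
In particular, $p_2>\frac13$.
\end{theorem}

We deduce Theorem \ref{thm:main} from a realizability theorem for $k=2$.
The law of a $2$-dependent hard-core process $X$ is determined by its \emph{cluster probabilities}
$$v_j(X)=\PP(X_1=X_3=\dots=X_{2j-1}=1)\qquad(j\ge1),$$
the first of which is the density.
For the local maxima process, $v_j$ is the probability that $2j+1$ independent uniform variables alternate, beginning with an ascent.
Hence it is the number $t_j$ defined by
$$\tan x=\sum_{j\ge0}t_jx^{2j+1}=x+\frac{x^3}{3}+\frac{2x^5}{15}+\cdots.$$

\begin{theorem}\label{thm:local}
For every $n\ge1$ there is a neighborhood $N$ of $(t_1,\dots,t_n)$ in $\RR^n$ such that every point of $N$ equals $(v_1(X),\dots,v_n(X))$ for some $2$-dependent hard-core process $X$.
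\end{theorem}

Thus no non-constant linear function of finitely many cluster probabilities is extremal at the local maxima process.
There is also a consequence for $1$-dependent processes.
Among $2$-block factors $Y$ of density $\frac12$, the minimum of the two-correlation $\PP(Y_0=Y_1=1)$ is $\frac16$ \cite{deValk}.
The minimal two-correlation of general $1$-dependent processes was studied by Gandolfi, Keane and de Valk \cite{GKV}.

\begin{corollary}\label{cor:onedep}
There is a $1$-dependent process $Y$ of density $\frac12$ with $\PP(Y_0=Y_1=1)<\frac16$.
\end{corollary}

The method comes from the theory of the $\cd$-index \cite{BK}.
Murai and Nevo \cite{MN} build Gorenstein* posets with a prescribed $\cd$-index by \emph{unzipping}, an inverse of Reading's zipping \cite{Reading}.
Unzipping a cover relation $y<x$ of a Gorenstein* poset $s$ times adds
\begin{equation}\label{eq:MN}
s\cdot\Phi_{[\hat0,y]}\cdot\dd\cdot\Phi_{[x,\hat1]}
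\end{equation}
to its $\cd$-index, where $\Phi_I$ is the $\cd$-index of the interval $I$.
We apply an operation of a similar form, which we also call unzipping, to formal series whose coefficients may be negative.
For large $s$, the added terms outweigh the original coefficient of every monomial that contains a $\dd$.
So only the powers of $\cc$ need positive coefficients at the start, and these are governed by a power series in one variable.

Plan of the paper: Section \ref{sec:unzip} defines unzipping for $\cd$-series and proves the positivity lemma; Section \ref{sec:two} translates $2$-dependent hard-core processes into $\cd$-series and proves Theorem \ref{thm:local}; Section \ref{sec:k} contains the proofs of Corollary \ref{cor:onedep} and Theorem \ref{thm:main}; Section \ref{sec:Q} gives an upper bound on $p_k$ and lists what remains open.

\section{Unzipping}\label{sec:unzip}

A \emph{$\cd$-series} is a real formal power series in non-commuting variables $\cc$ and $\dd$, graded by $\deg\cc=1$ and $\deg\dd=2$.
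For a monomial $w$, let $r(w)$ be the number of letters $\dd$ in $w$, and let $[w]\Theta$ be the coefficient of $w$ in $\Theta$.
We write $\Theta\ge0$ if all coefficients are non-negative.
For a series in any variables, $\|\Theta\|$ is the sum of the absolute values of its coefficients.
This norm is submultiplicative.

\begin{definition}\label{def:unzip}
Let $\Theta$ be a $\cd$-series and let $s\ge0$.
\begin{itemize}
\item[(1)] The series obtained by \emph{unzipping $\Theta$ for time $s$} is
$$\U_s(\Theta)=\sum_{j\ge0}s^j\,\Theta(\dd\Theta)^j.$$
\item[(2)] We denote by $\F_s(\Theta)$ the value at time $s$ of the solution of
\begin{equation}\label{eq:flow}
\Phi'=1+\cc\Phi+\Phi\cc+\Phi\dd\Phi,\qquad \Phi|_{s=0}=\Theta,
\end{equation}
where the prime is the coefficientwise derivative in $s$.
\end{itemize}
\end{definition}

The series $\U_s(\Theta)$ solves $\Phi'=\Phi\dd\Phi$, whose right-hand side has the same shape as \eqref{eq:MN}.
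In \eqref{eq:flow}, the part of degree $n$ of the right-hand side involves only the parts of $\Phi$ of degree less than $n$.
Hence the solution exists and is unique, and its coefficients are polynomials in $s$.

\begin{remark}
Equation \eqref{eq:flow} has the same shape as the formula of Ehrenborg and Readdy for the $\cd$-index of a pyramid \cite{ER}.
For $\Theta=0$ it is the usual recursion that counts permutations by their peaks, obtained by deleting the largest entry.
\end{remark}

The next lemma is the heart of the construction.

\begin{lemma}\label{lem:unzip}
Let $0<a\le b$, and let $\Theta$ be a $\cd$-series such that
\begin{itemize}
\item[(i)] $[\cc^n]\Theta\ge a$ for all $n\ge0$;
\item[(ii)] $|[w]\Theta|\le b^{\,r(w)+1}$ for all monomials $w$.
\end{itemize}
If $s\ge 8b^2/a^2$, then $\U_s(\Theta)\ge0$.
\end{lemma}

\begin{proof}
Fix $w=\cc^{n_0}\dd\cc^{n_1}\dd\cdots\dd\cc^{n_r}$.
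For $0\le i\le j\le r$ put $w_{ij}=\cc^{n_i}\dd\cdots\dd\cc^{n_j}$.
Let $y_j=[w_{0j}]\,\U_s(\Theta)$ and $y_{-1}=1/s$.
Since $\U_s(\Theta)=\Theta+s\,\U_s(\Theta)\dd\Theta$, we have
$$y_j=s\sum_{i=0}^{j}y_{i-1}\cdot[w_{ij}]\Theta\qquad(0\le j\le r).$$
We show by induction on $j$ that $y_j\ge\frac{as}2\,y_{j-1}>0$.

By the induction hypothesis, $0<y_{i-1}\le(2/as)^{j-i}y_{j-1}$ for $0\le i\le j$.
Put $\kappa=2b/as$, so that $\kappa\le a/4b\le\frac14$.
Applying (i) to the term $i=j$ and (ii) to the other terms gives
$$y_j\ \ge\ s\,y_{j-1}\Big(a-b\sum_{m\ge1}\kappa^m\Big)\ \ge\ s\,y_{j-1}(a-2b\kappa)\ \ge\ \frac{as}{2}\,y_{j-1}.$$
In particular $[w]\,\U_s(\Theta)=y_r>0$.
\end{proof}

The three extra terms in \eqref{eq:flow} do not spoil positivity.
To see this we use the standard fact that the solution of a Riccati equation is a fractional linear function of its initial value.

\begin{proposition}\label{prop:flow}
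If $s\ge0$ and $\U_s(\Theta)\ge0$, then $\F_s(\Theta)\ge0$.
\end{proposition}

\begin{proof}
Define $\cd$-series $P,Q,\widetilde Q,R$, depending on $s$, by
\begin{align*}
P'&=1+\cc P+P\cc+P\dd P, & Q'&=(\cc+P\dd)Q,\\
R'&=\widetilde Q\dd Q, & \widetilde Q'&=\widetilde Q(\cc+\dd P),
\end{align*}
with $P=R=0$ and $Q=\widetilde Q=1$ at $s=0$.
By induction on the degree, all four series are non-negative for $s\ge0$.
The constant terms of $Q$ and $\widetilde Q$ equal $1$, and that of $R$ is $0$.
Hence $R_1=R-s\dd$ is non-negative and has no constant term.

Let $H=\sum_{j\ge0}\Theta(R\Theta)^j$.
Then $H'=HR'H$, so the series $N=QH\widetilde Q$ satisfies
$$N'=(\cc+P\dd)N+N\dd N+N(\cc+\dd P),\qquad N|_{s=0}=\Theta.$$
Adding the equation for $P$ shows that $P+N$ solves \eqref{eq:flow}.
Thus
$$\F_s(\Theta)=P+QH\widetilde Q.$$
Finally, substitute $R=s\dd+R_1$ in $H$ and group the terms according to the factors $R_1$.
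This gives
$$H=\sum_{j\ge0}\U_s(\Theta)\big(R_1\,\U_s(\Theta)\big)^j\ \ge\ 0,$$
and the claim follows.
\end{proof}

\section{$2$-dependent hard-core processes}\label{sec:two}

This section is devoted to Theorem \ref{thm:local}.

Call a subset of $\ZZ$ \emph{sparse} if it contains no two consecutive integers.
The monomials of degree $n$ correspond bijectively to the sparse subsets $S$ of $[n-1]=\{1,\dots,n-1\}$.
Namely, $i\in S$ if and only if the monomial $w_S$ can be written as $w'\dd w''$ with $\deg w'=i-1$.
Put $\zz=\dd-\cc^2$.
To a power series $V(z)=\sum_{j\ge0}v_jz^j$ we attach the $\cd$-series
\begin{equation}\label{eq:PhiV}
\Phi_V=\sum_{m\ge0}V(\zz)\big(\cc V(\zz)\big)^m=V(\zz)\big(1-\cc V(\zz)\big)^{-1}.
\end{equation}
The following lemma is an analogue of the description of $1$-dependent processes by their run probabilities in \cite{AGKV}.

\begin{lemma}\label{lem:dictionary}
If $v_0>0$ and $\Phi_V\ge0$, then there is a $2$-dependent hard-core process $X$ with $v_j(X)=v_j/v_0^{2j+1}$ for all $j\ge1$.
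\end{lemma}

\begin{proof}
Replacing each $v_j$ by $v_j/v_0^{2j+1}$ multiplies the part of degree $n$ of $\Phi_V$ by $v_0^{-n-1}$.
So we may assume $v_0=1$.

A \emph{cluster} of a finite sparse set $T$ is a maximal subset of $T$ of the form $\{i,i+2,\dots,i+2j-2\}$.
Let $v(T)$ be the product of $v_{|C|}$ over the clusters $C$ of $T$, and let $v(T)=0$ if $T$ is not sparse.
By \eqref{eq:PhiV}, the part of degree $n$ of $\Phi_V$ is
$$\sum_{T}v(T)\,w_T(\cc,\dd-\cc^2)=\sum_{T}v(T)\sum_{S\subseteq T}(-1)^{|T\setminus S|}w_S,$$
where $T$ runs over the sparse subsets of $[n-1]$.
For $S\subseteq[n-1]$ put
$$\mu_n(S)=\sum_{S\subseteq T\subseteq[n-1]}(-1)^{|T\setminus S|}v(T).$$
Then $\mu_n(S)=[w_S]\Phi_V\ge0$ if $S$ is sparse, and $\mu_n(S)=0$ otherwise.
M\"obius inversion gives $\sum_{S\supseteq T}\mu_n(S)=v(T)$.
Since $v(\emptyset)=1$, each $\mu_n$ is a probability measure.

The law of a random finite set is determined by the probabilities with which it contains each given set, and $v$ is translation invariant.
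Hence the translates of the measures $\mu_n$ are consistent.
By Kolmogorov's extension theorem there is a hard-core process $X$ with
$$\PP(X_i=1\text{ for all }i\in T)=v(T)$$
for every finite $T\subset\ZZ$.
If $T_1\subset(-\infty,-1]$ and $T_2\subset[2,\infty)$, then $v(T_1\cup T_2)=v(T_1)v(T_2)$.
By inclusion--exclusion, $X$ is $2$-dependent.
\end{proof}

It is convenient to change the parameters.
For an odd power series $L(x)$, define $V_L$ by
\begin{equation}\label{eq:VL}
x\,V_L(-x^2)=\tanh L(x),
\end{equation}
and abbreviate $\Phi_{V_L}$ to $\Phi_L$.
The constant term of $V_L$ is the linear coefficient of $L$.

\begin{lemma}\label{lem:shift}
Let $L$ be an odd power series with positive linear coefficient.
\begin{itemize}
\item[(1)] $[\cc^n]\Phi_L=\frac12[x^{n+1}]\exp(2L(x))$ for all $n\ge0$.
\item[(2)] $\Phi_{L+sx}=\F_s(\Phi_L)$ for all $s\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
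(1) Substituting $\cc=x$ and $\dd=0$ in \eqref{eq:PhiV} gives
$$1+2x\,\Phi_L(x,0)=\frac{1+\tanh L(x)}{1-\tanh L(x)}=\exp(2L(x)).$$

(2) Let $V=V_{L+sx}$ and $\Phi=\Phi_{L+sx}$.
Differentiating \eqref{eq:VL} in $s$ gives $V'=1+zV^2$.
The constant term of $V$ is positive, so $W=V(\zz)^{-1}$ exists, and $W'=-(W^2+\zz)$.
By \eqref{eq:PhiV} we have $W=\Phi^{-1}+\cc$.
Therefore
\begin{align*}
\Phi'=-\Phi W'\Phi&=\Phi\big((\Phi^{-1}+\cc)^2+\dd-\cc^2\big)\Phi\\
&=1+\cc\Phi+\Phi\cc+\Phi\dd\Phi,
\end{align*}
which is \eqref{eq:flow}.
\end{proof}

We next construct the series to be unzipped.
By Lemma \ref{lem:shift}(1), condition (i) of Lemma \ref{lem:unzip} fails for $L=x$, since the coefficients of $\exp(2x)$ tend to zero.
We repair this with a term of high order that gives $\exp(2L)$ poles on the unit circle.

\begin{lemma}\label{lem:seed}
Let $n\ge1$ and $M=2n+3$.
There are constants $\rho>0$ and $0<a\le b$ with the following property.
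For every real polynomial $\lambda(x)=\sum_{j=1}^n\lambda_jx^{2j+1}$ with $\|\lambda\|\le\rho$, the series
$$L(x)=x+\lambda(x)+\artanh(x^M)$$
is such that $\Phi_L$ satisfies conditions {\rm(i)} and {\rm(ii)} of Lemma \ref{lem:unzip}.
\end{lemma}

\begin{proof}
(i) We have $\exp(2L)=g\cdot\exp(2\lambda)$, where
$$g(x)=\exp(2x)\,\frac{1+x^M}{1-x^M}=\exp(2x)\,(1+2x^M+2x^{2M}+\cdots).$$
Every coefficient of $g$ is at most $2\exp(2)<15$.
It is also at least $2^j/j!$ for some $0\le j<M$, and hence at least $1/M!$.
Choose $0<\rho\le1$ with
$$15(\exp(2\rho)-1)\le\frac1{2M!}.$$
Since $\|\exp(2\lambda)-1\|\le\exp(2\rho)-1$, every coefficient of $\exp(2L)$ is at least $1/(2M!)$.
By Lemma \ref{lem:shift}(1), condition (i) holds with $a=1/(4M!)$.

(ii) Let $h(x)=(1+x^M)\exp(x+\lambda(x))$, and write
$$h(x)=h_0(-x^2)+x\,h_1(-x^2).$$
As $M$ and $\lambda$ are odd, $\exp(2L)=h(x)/h(-x)$.
Hence $V_L=h_1/h_0$, and \eqref{eq:PhiV} becomes
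$$\Phi_L=h_1(\zz)\big(h_0(\zz)-\cc h_1(\zz)\big)^{-1}.$$
Since $\|\zz\|=2$, we have
$$\|h_0(\zz)\|+\|h_1(\zz)\|\le\sum_{m\ge0}|[x^m]h|\,2^{m/2}\le K,$$
where $K=(1+2^{M/2})\exp(\sqrt2+2^{M/2})$.
Setting $\dd=0$ in $h_0(\zz)-\cc h_1(\zz)$ gives $h(-\cc)$.
Thus
$$h_0(\zz)-\cc h_1(\zz)=h(-\cc)-E,$$
where $\|E\|\le K$ and every monomial of $E$ contains a $\dd$.
The series
$$G=h(-\cc)^{-1}=\frac{\exp(\cc+\lambda(\cc))}{1-\cc^M}$$
has all coefficients at most $\exp(2)<8$ in absolute value, and
$$\Phi_L=h_1(\zz)\sum_{j\ge0}G(EG)^j.$$

Fix a monomial $w$, a monomial $m_0$ of $h_1(\zz)$, and monomials $m_1,\dots,m_j$ of $E$.
Each of $m_1,\dots,m_j$ contains a $\dd$.
So $w$ can be written as $m_0\cc^{n_0}m_1\cc^{n_1}\cdots m_j\cc^{n_j}$ in at most one way, and only if $j\le r(w)$.
Summing over all choices of $m_0,\dots,m_j$, we get
$$|[w]\Phi_L|\le\sum_{j=0}^{r(w)}K^{j+1}8^{j+1}\le(16K)^{r(w)+1}.$$
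Hence (ii) holds with $b=16K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\rho,a,b$ from Lemma \ref{lem:seed}, and put $s=8b^2/a^2$ and $\sigma=1+s$.
Let $\|\lambda\|\le\rho$, and let $L$ be as in that lemma.
By Lemma \ref{lem:unzip} we have $\U_s(\Phi_L)\ge0$.
Lemma \ref{lem:shift}(2) and Proposition \ref{prop:flow} then give
$$\Phi_{L+sx}=\F_s(\Phi_L)\ge0.$$
The constant term of $V_{L+sx}$ is $\sigma$.
So Lemma \ref{lem:dictionary} yields a $2$-dependent hard-core process $X$, and by \eqref{eq:VL} it satisfies
$$x+\sum_{j\ge1}(-1)^jv_j(X)\,x^{2j+1}\equiv\tanh\big(x+\lambda(x/\sigma)\big)\pmod{x^{2n+3}}.$$
Comparing coefficients, for $1\le j\le n$ we obtain
$$v_j(X)=t_j+(-1)^j\sigma^{-2j-1}\lambda_j+q_j(\lambda_1,\dots,\lambda_{j-1}),$$
where $q_j$ is a polynomial that vanishes at the origin.
These formulas define a triangular polynomial map of $\RR^n$, which is a homeomorphism and sends $0$ to $(t_1,\dots,t_n)$.
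The image of the ball $\|\lambda\|\le\rho$ is the required neighborhood.
\end{proof}

\begin{remark}
The case $n=1$ already shows $p_2>\frac13$.
Explicitly, the choice $\lambda=-\rho x^3$ gives the density $\frac13+\rho/\sigma^3$.
The case $n=2$ shows that there are uncountably many $2$-dependent hard-core processes of density exactly $\frac13$.
\end{remark}

\section{$k$-dependent hard-core processes}\label{sec:k}

In this section we pass from $k=2$ to all $k$.
The first step is a probabilistic form of the substitution $\cc=\mathbf a+\mathbf b$, $\dd=\mathbf{ab}+\mathbf{ba}$, which recovers the flag $h$-vector of a poset from its $\cd$-index.

\begin{lemma}\label{lem:ab}
Let $X$ be a $2$-dependent hard-core process of density $p$.
Then there is a $1$-dependent process $Y$ such that $(Y_0,Y_1)$ takes each of the values $(0,1)$ and $(1,0)$ with probability $\frac{1+p}4$, and each of the values $(0,0)$ and $(1,1)$ with probability $\frac{1-p}4$.
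\end{lemma}

\begin{proof}
Call $\{i,i+1\}$ a \emph{pair} if $X_i=1$.
The pairs are disjoint because $X$ is hard-core.
Given $X$, make the following choices independently: on each pair let $Y$ be $(0,1)$ or $(1,0)$ with equal probabilities, and at each unpaired site let $Y$ be a fair bit.
The law of $(Y_0,Y_1)$ is then as stated.

No pair meets both $(-\infty,-1]$ and $[1,\infty)$, so $(Y_i)_{i<0}$ and $(Y_i)_{i>0}$ are conditionally independent given $X$.
The conditional law of the first depends only on the pairs contained in $(-\infty,-1]$, that is, on $(X_i)_{i\le-2}$.
Likewise the conditional law of the second depends only on $(X_i)_{i\ge1}$.
These two families are independent, so $Y$ is $1$-dependent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:onedep}]
Apply Lemma \ref{lem:ab} to a process of density $p>\frac13$, which exists by Theorem \ref{thm:local}.
\end{proof}

For Theorem \ref{thm:main} we start from the familiar rule that selects the site with the largest random label in a sliding window, as in \cite{SWA}.
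On a sparse random set of sites, we replace the comparisons of labels by the process $Y$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a process $Y$ as in Lemma \ref{lem:ab}, with $p>\frac13$.
Put $\eta=\frac{3p-1}{12}$, so that $0<\eta\le\frac1{24}$ and
$$\PP(Y_0=0,\ Y_1=1)=\tfrac13+\eta,\qquad \PP(Y_0=Y_1=0)=\PP(Y_0=Y_1=1)=\tfrac16-\eta.$$
Let $k\ge2$ and $\delta=\eta/2k$.
\medskip

\emph{Construction.}
Each site $i\in\ZZ$ is declared \emph{special} with probability $\delta$, and receives a uniform label $\xi_i\in[0,1]$ and a fair bit $\beta_i$.
All these \emph{site data} are independent of each other and of $Y$.
List the special sites as $\cdots<s_{-1}<0\le s_0<s_1<\cdots$.
The \emph{link} between $s_j$ and $s_{j+1}$ is won by $s_{j+1}$ if $Y_j=1$, and by $s_j$ otherwise.
Since $Y$ is stationary, the law of the whole configuration is invariant under translations.

The \emph{leader} $\ell(I)$ of a finite interval $I\subset\ZZ$ with $m$ special sites is defined as follows.
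\begin{itemize}
\item If $m=0$, it is the site of $I$ with the largest label.
\item If $1\le m\le3$, it has the largest label among the special sites of $I$ that lose no link contained in $I$.
\item If $m\ge4$, it is the special site of $I$ with the largest label.
\end{itemize}
We will use the following property.
\begin{equation}\label{eq:consistent}
\text{If $m\le3$ and $J\subseteq I$ is an interval containing $\ell(I)$, then $\ell(J)=\ell(I)$.}
\end{equation}
This is clear if $J$ contains all special sites of $I$.
Otherwise $J$ has one or two special sites.
Exactly one of them loses no link contained in $J$, and it must be $\ell(I)$.

Let $\ell_i=\ell(\{i,\dots,i+k-1\})$.
Define $g_i\in\{0,1\}$ by $g_i\equiv\ell_i-i+\beta_{\ell_i}\pmod 2$, and set
$$X_i=g_i(1-g_{i+1}).$$
Then $X$ is stationary and hard-core.
\medskip

\emph{Dependence.}
The variable $X_i$ is determined by the site data and the links contained in $[i,i+k]$.
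Hence $(X_i)_{i<0}$ is determined by those contained in $(-\infty,k-1]$, and $(X_i)_{i\ge k}$ by those contained in $[k,\infty)$.
Exactly one link lies in neither half-line.
Number the links so that this one has index $0$.
Conditionally on the site data, their outcomes still have the law of $Y$, so they are independent of the site data.
As $Y$ is $1$-dependent, the outcomes with negative index are independent of those with positive index.
Thus the configurations in the two half-lines are independent, and $X$ is $k$-dependent.
\medskip

\emph{Density.}
Let $\pi=\PP(\ell_0\ne\ell_1)$.
If $\ell_0=\ell_1$, then $g_0\ne g_1$.
Given $\ell_0\ne\ell_1$, the variables $g_0$ and $g_1$ are independent fair bits.
By stationarity,
\begin{equation}\label{eq:density}
\PP(X_0=1)=\tfrac12\PP(g_0\ne g_1)=\tfrac12-\tfrac\pi4.
\end{equation}
Let $m$ be the number of special sites in $I=\{0,\dots,k\}$.
If $m\le3$, then by \eqref{eq:consistent} we have $\ell_0\ne\ell_1$ if and only if $\ell(I)\in\{0,k\}$.
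\smallskip

\emph{Case 1: $m\le2$.}
Each link is won by either end with probability $\frac12$.
So given $m$, the leader $\ell(I)$ is uniform on $I$, and $\ell_0\ne\ell_1$ with conditional probability $\frac2{k+1}$.
\smallskip

\emph{Case 2: $m=3$.}
The site $0$ is special with conditional probability $\frac3{k+1}$.
In that case it is the leader with probability
$$\PP(Y_0=Y_1=0)+\tfrac12\PP(Y_0=0,\ Y_1=1)=\tfrac13-\tfrac\eta2.$$
The same holds for the site $k$.
So $\ell_0\ne\ell_1$ with conditional probability $\frac{2-3\eta}{k+1}$.
\smallskip

\emph{Case 3: $m\ge4$.}
If neither $0$ nor $k$ is special, then $\ell_0=\ell_1$.
Hence
$$\PP(m\ge4,\ \ell_0\ne\ell_1)\le2\binom k3\delta^4\le\frac\eta3\binom k2\delta^3.$$

We have $\PP(m=3)=\binom{k+1}3\delta^3(1-\delta)^{k-2}$ and $(1-\delta)^{k-2}\ge1-\frac\eta2\ge\frac56$.
The three cases together give
\begin{align*}
\pi&\le\frac2{k+1}-\eta\binom k2\delta^3(1-\delta)^{k-2}+\frac\eta3\binom k2\delta^3\\
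&\le\frac2{k+1}-\frac\eta2\binom k2\delta^3
=\frac2{k+1}-\frac{(k-1)\eta^4}{32k^2}
\le\frac{2}{k+1}\Big(1-\frac{\eta^4}{128}\Big).
\end{align*}
By \eqref{eq:density}, the theorem holds with $\varepsilon=\eta^4/128$, which does not depend on $k$.
\end{proof}

With $\delta=0$ the same construction is a $(k+1)$-block factor of density $\frac12-\frac1{2k+2}$.
For completeness we include the known matching upper bound, cf.\ \cite{TW}.

\begin{proposition}\label{prop:block}
A hard-core $(k+1)$-block factor has density at most $\frac12-\frac1{2k+2}$ if $k$ is even, and at most $\frac12-\frac1{2k+4}$ if $k$ is odd.
\end{proposition}

\begin{proof}
A $(k+1)$-block factor is also a $(k+2)$-block factor, so we may assume that $k$ is even.
Let $X_i=f(\xi_i,\dots,\xi_{i+k})$.
Put $g(u_1,\dots,u_k)=1$ if $f(u_1,\dots,u_k,u)=1$ for a set of $u$ of positive measure, and $g(u_1,\dots,u_k)=0$ otherwise.
Let $G_i=g(\xi_i,\dots,\xi_{i+k-1})$, where now the indices are taken modulo $k+1$ in $\{0,\dots,k\}$.

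By Fubini's theorem and the hard-core condition, $X_0=1$ almost surely implies $G_0=1$ and $G_1=0$.
The $k+1$ events $\{G_i=1,\ G_{i+1}=0\}$ are equally likely.
No two cyclically consecutive ones occur together, so at most $k/2$ of them occur at once.
Hence $\PP(X_0=1)\le\frac{k}{2k+2}$.
\end{proof}

Consequently, the processes of Theorem \ref{thm:main} are denser than all hard-core $(k+1)$-block factors whenever $k$ is even, and whenever $k$ is odd and $k+2>1/\varepsilon$.

\section{Questions}\label{sec:Q}

Our argument does not determine $p_k$ for any $k\ge2$, and the constant $\varepsilon$ that it produces is very small.
The following elementary bound shows that $\frac12-p_k$ has order $1/k$, so Theorem \ref{thm:main} improves the leading constant.

\begin{proposition}\label{prop:upper}
For every $k\ge1$ we have $p_k\le\frac12-\frac1{4k+6}$.
\end{proposition}

\begin{proof}
Let $X$ be a $k$-dependent hard-core process of density $p$, and put $\phi=\PP(X_0=X_1)=1-2p$.
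The variables $X_0$ and $X_{k+1}$ are independent.
So the congruence $X_{k+1}-X_0\equiv k+1\pmod2$ fails with probability at least $2p(1-p)=\frac12(1-\phi^2)$.
When it fails, $X_i=X_{i+1}$ for some $0\le i\le k$.
Hence $2(k+1)\phi\ge1-\phi^2\ge1-\phi$, that is, $\phi\ge\frac1{2k+3}$.
\end{proof}

\begin{question}
What is $p_2$?
Does $k(1-2p_k)$ converge as $k\to\infty$?
By Theorem \ref{thm:main} and Proposition \ref{prop:upper}, all its limit points lie in $[\frac12,1-\varepsilon]$.
\end{question}

Holroyd and Liggett also ask whether their stationary $1$-dependent $4$-coloring of $\ZZ$ is unique \cite{HL}.
Merging its colors in pairs gives the descent process of independent uniform variables, whose peaks form the local maxima process.
Theorem \ref{thm:local} therefore suggests the following.

\begin{question}
Can unzipping be adapted to deform the $1$-dependent $4$-coloring, or the $2$-dependent $3$-coloring, of \cite{HL}?
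\end{question}

\begin{thebibliography}{99}

\bibitem{AGKV}
J. Aaronson, D. Gilat, M. Keane and V. de Valk,
An algebraic construction of a class of one-dependent processes,
\emph{Ann. Probab.} \textbf{17} (1989), 128--143.

\bibitem{BK}
M. M. Bayer and A. Klapper,
A new index for polytopes,
\emph{Discrete Comput. Geom.} \textbf{6} (1991), 33--47.

\bibitem{ER}
R. Ehrenborg and M. Readdy,
Coproducts and the $\cd$-index,
\emph{J. Algebraic Combin.} \textbf{8} (1998), 273--299.

\bibitem{GKV}
A. Gandolfi, M. Keane and V. de Valk,
Extremal two-correlations of two-valued stationary one-dependent processes,
\emph{Probab. Theory Related Fields} \textbf{80} (1989), 475--480.

\bibitem{HL}
A. E. Holroyd and T. M. Liggett,
Finitely dependent coloring,
\emph{Forum Math. Pi} \textbf{4} (2016), e9.

\bibitem{MN}
S. Murai and E. Nevo,
The flag $f$-vectors of Gorenstein* order complexes of dimension $3$,
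\emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 1527--1538.

\bibitem{Reading}
N. Reading,
The $\cd$-index of Bruhat intervals,
\emph{Electron. J. Combin.} \textbf{11} (2004), R74.

\bibitem{SWA}
S. Schleimer, D. S. Wilkerson and A. Aiken,
Winnowing: local algorithms for document fingerprinting,
in \emph{Proc. ACM SIGMOD 2003}, 76--85.

\bibitem{Shearer}
J. B. Shearer,
On a problem of Spencer,
\emph{Combinatorica} \textbf{5} (1985), 241--245.

\bibitem{TW}
W. T. Trotter and P. Winkler,
Ramsey theory and sequences of random variables,
\emph{Combin. Probab. Comput.} \textbf{7} (1998), 221--238.

\bibitem{deValk}
V. de Valk,
The maximal and minimal $2$-correlation of a class of $1$-dependent $0$--$1$ valued processes,
\emph{Israel J. Math.} \textbf{62} (1988), 181--205.

\end{thebibliography}

\end{document}
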